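\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\title{Diffusive groups without solvable subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\begin{abstract}
We construct finitely generated groups of exponential growth on which simple random walk is diffusive, and into which no finitely generated solvable group coarsely embeds unless it is virtually cyclic. In particular, none of their finitely generated subgroups is quasi-isometric to a solvable group of exponential growth.

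Answering a question of Naor, Erschler and Zheng gave examples with the latter property that are diffusive along a subsequence of times, and asked whether their theorem holds for diffusive groups. Our result settles the solvable case of this problem. We can also exclude the elementary amenable groups satisfying any one prescribed identity. There are continuum many examples, none of which coarsely embeds into another.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite finitely generated group with word length $|\cdot|$. Let $(W_N)$ be a random walk on $G$ whose step distribution is symmetric and has finite generating support. Lee and Peres proved that $\E|W_N|$ always grows at least like $\sqrt N$ \cite{LP}. This article is concerned with the groups attaining this bound.

\begin{defn}
The random walk is \textbf{diffusive} if there is $C>0$ such that $\E|W_N|\le C\sqrt N$ for all $N$, and \textbf{lacunary diffusive} if such a bound holds for infinitely many $N$. We call the group $G$ diffusive if all random walks as above are diffusive.
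\end{defn}

Infinite polycyclic groups and lamplighter groups $F\wr\Z$ with $F$ finite are diffusive; see \cite{EZ} for more examples. A diffusive group need not be virtually solvable, as $\Alt(5)\wr\Z$ shows. That group is nevertheless close to solvable groups in two ways: it contains $\Z/2\Z\wr\Z$, and it is quasi-isometric to $\Z/60\Z\wr\Z$ (see \cite{Dyu}). It is natural to ask whether every diffusive group of exponential growth contains a solvable group of exponential growth, at least as a metric subspace.

Erschler and Zheng recently answered a question of Naor on this subject \cite[Th.\ 1.1]{EZ}. They constructed lacunary diffusive groups in which a finitely generated subgroup is quasi-isometric to a group satisfying an identity only if it is virtually cyclic. They deduced that these groups contain no quasi-isometrically embedded solvable group of exponential growth. They then asked whether their theorem remains true with ``diffusive'' in place of ``lacunary diffusive''. Their examples elaborate on a construction of Olshanskii, Osin and Sapir \cite{OOS} and are lacunary hyperbolic, a feature they expect to be incompatible with diffusive behavior outside the virtually cyclic case.

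\medskip

Our main result settles the solvable case, and it does so for arbitrary coarse embeddings. Recall that a map between finitely generated groups is a \textbf{coarse embedding} if it is Lipschitz and the distance between the images of two points tends to infinity with the distance between the points. Finite groups count as virtually cyclic.

\begin{thm}[Corollary \ref{cor-diffusive} and Theorem \ref{thm-solvable}] \label{thm-intro-main}
There exists a $2$-generated (locally finite)-by-cyclic group $G$ of exponential growth such that:
\begin{enumerate}
\item $G$ is diffusive;
\item every finitely generated solvable group that coarsely embeds into $G$ is virtually cyclic.
\end{enumerate}
\end{thm}

Quasi-isometric embeddings and inclusions of subgroups are coarse embeddings, whence:

\begin{cor}
No solvable group of exponential growth embeds quasi-isometrically into $G$. A finitely generated subgroup of $G$ that is quasi-isometric to a solvable group is virtually cyclic.
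\end{cor}

There is no restriction on the derived length in these statements. The construction can be adjusted to exclude in addition one arbitrary identity.

\begin{thm}[Theorems \ref{thm-identity} and \ref{thm-continuum}] \label{thm-intro-identity}
Let $w$ be a non-trivial group word. The group $G$ in Theorem \ref{thm-intro-main} can be chosen so that every finitely generated elementary amenable group that satisfies the identity $w=1$ and coarsely embeds into $G$ is virtually cyclic. Moreover there are continuum many such groups, none of which coarsely embeds into another.
\end{thm}

\medskip

Let us describe the mechanism. The group $G$ is a diagonal product of the lamplighter group $\Z/2\Z\wr\Z$ with a sparse sequence of finite wreath products $S\wr\Z/\kappa n\Z$, where $S$ is a fixed finite simple group. Because $S$ is fixed, the factor at scale $n$ contributes only $O(n)$ to the word length, and this keeps the random walk diffusive. The generator of the lamps is spread over this factor according to an error-correcting code. As a result, when a path goes back and forth between two heights at distance about $10n$, each genuine turn is recorded by most of the relevant copies of $S$.

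Suppose now that a solvable group $\Lambda$, not virtually cyclic, coarsely embeds into $G$. A volume argument shows that the height in $G$ behaves like a homomorphism along typical lines of $\Lambda$. Evaluating an identity of $\Lambda$ at suitable elements then produces a closed path of the above kind, which one of the copies of $S$ prevents from closing.

Several ingredients come from earlier work. Diagonal products were used by Kassabov and Pak to control growth \cite{KP}, and by Brieussel and Zheng to prescribe the speed of random walks \cite{BZ}. Finite-by-lamplighter groups already occur as approximations in \cite{EZ}. We isolate coordinates by a commutator trick going back to B.H.\ and H.\ Neumann \cite{NN}, and our codes are a simple linear relative of Schulman's tree codes \cite{Sch}. Averaging over a compact space of maps follows Gromov and Shalom \cite{Sha}. Closed paths made of vertical segments are central in the work of Eskin, Fisher and Whyte on lamplighter groups \cite{EFW}. The idea of obtaining such paths at every scale from an identity, in a group mapping onto $\Z$, is due to Cornulier and Le Boudec \cite[\S 4.4]{CL}.

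\medskip

We do not settle the question of Erschler and Zheng for all identities simultaneously. Each of our groups satisfies an identity of its own (Remark \ref{rem-law}), so in our construction $G$ has to depend on $w$. This leads to the following problem.

\begin{que}
Does every diffusive elementary amenable group satisfy a non-trivial identity?
\end{que}

\subsection*{Outline} In Section \ref{sec-groups} we define the groups and prove that they are diffusive. Section \ref{sec-heights} studies the images of lines under a coarse embedding, and Section \ref{sec-zigzags} computes the effect of a zigzag path on the finite factors. The non-embedding theorems are proved in Section \ref{sec-classes}.

\section{The groups} \label{sec-groups}

We write $[g,g']=gg'g^{-1}g'^{-1}$. Word metrics are left-invariant.

\subsection{A finite group}

Fix an integer $\ell\ge2$; for Theorem \ref{thm-intro-main} one can take $\ell=2$. Put $c=10\ell$, and let $A$ and $B$ be two copies of the additive group $\F_2^c$. In $\Alt(5)$, consider the involutions
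\[ e_1=(12)(34),\qquad e_2=(13)(24),\qquad e_3=(15)(34). \]
The first two commute, $e_1e_3$ is a $3$-cycle and $e_2e_3$ is a $5$-cycle. Hence $\sigma=[e_1,e_3]$ and $\sigma'=[e_2,e_3]$ have orders $3$ and $5$, and they generate $\Alt(5)$.

\begin{lem} \label{lem-S}
There is a non-abelian finite simple group $S$ containing $A$ and $B$ such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item if $1\le k\le\ell$, and $\xi_i\in A$, $\eta_i\in B$ are non-trivial, then $\xi_1\eta_1\cdots\xi_k\eta_k\neq1$;
\item if $\xi,\xi'\in A$ are distinct and non-trivial and $\eta\in B$ is non-trivial, then some homomorphism $\langle A,B\rangle\to\Alt(5)$ maps $[\xi,\eta]$ to $\sigma$ and $[\xi',\eta]$ to $\sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
The free product $A\ast B$ is residually finite and has finitely many homomorphisms to $\Alt(5)$. So it has a finite quotient through which all these homomorphisms factor, into which $A$ and $B$ embed, and in which the finitely many products in (S1) are non-trivial. In (S2), the vectors $\xi,\xi'$ are linearly independent, so some homomorphism $A\ast B\to\Alt(5)$ maps $\xi,\xi',\eta$ to $e_1,e_2,e_3$. It remains to embed the finite quotient into a large alternating group.
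\end{proof}

We use additive notation inside $A$ or $B$, and multiplicative notation in $S$.

\subsection{Codes}

\begin{lem} \label{lem-code}
For every $n\ge1$ there is a polynomial $\alpha(z)=\sum_{l=0}^{n-1}\alpha_lz^l$ with coefficients in $A$ having the following property. For every $U\in\F_2[[z]]$ with constant term $1$, at most $2n/c$ of the first $n$ coefficients of $U\alpha$ vanish.
\end{lem}

\begin{proof}
Choose the $\alpha_l$ independently and uniformly. Multiplication by $U$ is bijective modulo $z^n$, so for fixed $U$ the first $n$ coefficients of $U\alpha$ are independent and uniform. A given set of more than $2n/c$ of them vanishes with probability at most $2^{-2n}$. There are at most $2^n$ such sets, and $2^{n-1}$ possibilities for $U$ modulo $z^n$. Hence the probability of failure is at most $1/2$.
\end{proof}

For each $n$ we fix such a sequence $(\alpha_l)$, and we let $(\beta_l)$ be its copy in $B$. The dependence on $n$ is left implicit.

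\subsection{Definition}

Let $\iota_2,\dots,\iota_r$ be the involutions of $S$. Put $d_i=1-2^i$ for $0\le i\le r$, and $\kappa=10\cdot2^{r+1}$. Note that
\begin{equation} \label{eq-sidon}
\text{the differences $d_e-d_i$, for $e\ne i$, are non-zero and pairwise distinct modulo $2^{r+1}$.}
\end{equation}
For $n\ge1$, define $F_n:\Z/\kappa n\Z\to S$ by
\[ F_n(l)=\alpha_l,\quad F_n(-9n-l)=\beta_l\quad(0\le l<n),\qquad F_n(10nd_i)=\iota_i\quad(2\le i\le r), \]
and $F_n=1$ elsewhere. Thus $F_n$ is supported in the intervals $10nd_i+[0,n]$, for $0\le i\le r$. These are at distance at least $9n$ from one another, and the values taken on any one of them commute and have order at most $2$.

Call an infinite set $\NN=\{n_1<n_2<\cdots\}$ of positive integers \textbf{sparse} if $n_{s+1}\ge\kappa n_s$ for all $s$ and $n_{s+1}/n_s\to\infty$. Consider the group $\langle a,t\mid a^2\rangle=\widetilde K\rtimes\langle t\rangle$, where $\widetilde K$ is the free product of the groups of order two generated by the elements $a_i=t^iat^{-i}$. Define homomorphisms
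\[ L:\widetilde K\to\F_2[z^{\pm1}],\quad L(a_i)=z^i,\qquad\qquad \pi_n:\widetilde K\to S^{\Z/\kappa n\Z},\quad \pi_n(a_i)(j)=F_n(j-i). \]
Their kernels are normalized by $t$.

\begin{defn}
For a sparse set $\NN$, let $K$ be the quotient of $\widetilde K$ by $\ker L\cap\bigcap_{n\in\NN}\ker\pi_n$. We set $G=G_\NN=K\rtimes\langle t\rangle$, with generating set $\{a,t\}$.
\end{defn}

For $g=kt^i$ with $k\in K$, we write $h(g)=i$, $L(g)=L(k)$ and $\pi_n(g)=\pi_n(k)$. We call $h(g)$ the \textbf{height} and $L(g)$ the \textbf{lamp configuration} of $g$, and we identify series in $z$ with functions $\Z\to\F_2$. Right multiplication by $t$ changes only the height, while
\begin{equation} \label{eq-step}
L(ga)=L(g)+z^{h(g)},\qquad \pi_n(ga)(j)=\pi_n(g)(j)\,F_n(j-h(g)).
\end{equation}
The pair $(L,h)$ maps $G$ onto $\Z/2\Z\wr\Z$, so $G$ has exponential growth.

For an interval $I\subset\Z$, let $K_I$ be the subgroup generated by the $a_i$ with $i\in I$. A path in $G$ that starts at $1$ and whose height stays in $I$ ends in $K_I\langle t\rangle$.

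\begin{lem} \label{lem-slab}
Let $I$ be an interval of diameter at most $m$. If $n\in\NN$ and $n\ge m$, then the restriction of $\pi_n$ to $K_I$ factors through $L$. Consequently:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|K_I|\le2^{m+1}|S|^{2\kappa m}$, and in particular $K$ is locally finite;
\item if $m\le n_{s+1}$, then the fibers of $L$ on $K_I$ have at most $|S|^{2\kappa n_s}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
If $|i-i'|\le n$, then $F_n(j-i)$ and $F_n(j-i')$ commute for all $j$. So the elements $\pi_n(a_i)$, $i\in I$, generate an elementary abelian $2$-group, which gives the first claim. It follows that an element of $K_I$ is determined by its images under $L$ and under the $\pi_n$ with $n<m$. Both bounds now follow from $n_1+\dots+n_s\le2n_s$.
\end{proof}

\begin{rem} \label{rem-law}
The group $K$ embeds into a product of copies of $\F_2$ and $S$. Since $G/K$ is abelian, $G$ satisfies the identity $[x,y]^{|S|}=1$.
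\end{rem}

\subsection{Word length and random walks}

In this subsection the implied constants depend only on $S$, and in the last proof also on the step distribution.

\begin{lem} \label{lem-gadget}
Let $n\in\NN$ and $\gamma\in S^{\Z/\kappa n\Z}$. There exists $k\in K$ of length $O(n)$ such that $L(k)=0$, $\pi_n(k)=\gamma$, and $\pi_{n'}(k)=1$ for all $n'>n$ in $\NN$.
\end{lem}

\begin{proof}
Let $J$ be a subset of an interval $[j_0,j_0+n)\subset[0,\kappa n)$. For $2\le i\le r$, let $b_i$ be the product, in increasing order, of the $a_l$ with $l\in J-10nd_i$. It has length $O(n)$. The function $\pi_n(b_i)$ is supported in the pairwise disjoint intervals
\[ j_0+10n(d_e-d_i)+[0,2n),\qquad 0\le e\le r. \]
On the interval with $e=i$, it equals $\iota_i$ on $J$ and $1$ off $J$.

Let $i\ne i'$. By \eqref{eq-sidon}, the supports of $\pi_n(b_i)$ and $\pi_n(b_{i'})$ can only meet inside $j_0+[0,2n)$. Hence $\pi_n([b_i,b_{i'}])$ equals $[\iota_i,\iota_{i'}]$ on $J$ and $1$ elsewhere. This commutator has trivial lamp configuration, and lies in $K_I$ for an interval $I$ of diameter at most $n+10n2^r\le\kappa n$. By Lemma \ref{lem-slab} it is killed by $\pi_{n'}$ for all $n'>n$ in $\NN$.

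Since $S$ is simple and non-abelian, the elements $[\iota_i,\iota_{i'}]$ generate $S$. Fix a finite sequence of them such that every element of $S$ is the product of a subsequence. Choosing a suitable set $J$ for each term, we realize any function supported in $[j_0,j_0+n)$. We conclude by cutting $[0,\kappa n)$ into $\kappa$ such intervals.
\end{proof}

\begin{prop} \label{prop-length}
For $m\ge1$, every element of $K_{[-m,m]}$ has length $O(m)$ in $G$.
\end{prop}

\begin{proof}
Let $k\in K_{[-m,m]}$. Multiply $k$ by the increasing product of the $a_i$ for $i$ in the support of $L(k)$; this product has length $O(m)$. The result is killed by $L$, hence by $\pi_n$ for all $n\ge2m$. Now go through the elements $n<2m$ of $\NN$ in decreasing order. Each time, multiply by an element given by Lemma \ref{lem-gadget} so as to make $\pi_n$ trivial. We end up with the identity, and the elements used have total length $O(m)$.
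\end{proof}

\begin{cor} \label{cor-diffusive}
The group $G$ is diffusive.
\end{cor}

\begin{proof}
Suppose that the steps of the walk have length at most $D$, and let $R_N=\max_{j\le N}|h(W_j)|$. Joining consecutive positions by geodesics, we see that
\[ W_N\in K_{[-R_N-D,R_N+D]}\,t^{h(W_N)}. \]
So $|W_N|=O(R_N+1)$ by Proposition \ref{prop-length}. Since $h(W_j)$ is a centered random walk on $\Z$ with bounded steps, Doob's inequality gives $\E R_N=O(\sqrt N)$.
\end{proof}

\section{Lines under a coarse embedding} \label{sec-heights}

\subsection{Preliminaries} \label{subsec-setting}

Throughout Sections \ref{sec-heights} and \ref{sec-zigzags} we work under the following assumption.
\begin{quote}
$(\ast)$ \emph{The group $\Lambda=M\rtimes\langle\tau\rangle$, with $\langle\tau\rangle\simeq\Z$, coarsely embeds into $G$. The subgroup $M$ is infinite and locally finite, and is generated by the conjugates $p_i=\tau^ip\tau^{-i}$ of one element $p$.}
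\end{quote}
We use the generating set $\{p,\tau\}$. The notation $M_{[i,j]}$ and $M_{\ge i}$ stands for the subgroups generated by the corresponding conjugates of $p$. For $\eps\in\{0,1\}^m$, put
\[ y_\eps=p_0^{\eps_0}\cdots p_{m-1}^{\eps_{m-1}},\qquad \gamma_\eps=y_\eps\tau^m=(p^{\eps_0}\tau)\cdots(p^{\eps_{m-1}}\tau). \]
We write $\eps|j$ for the initial segment of $\eps$ of length $j$.

\begin{lem} \label{lem-digits}
The coset $y_\eps M_{\ge m}$ determines $\eps\in\{0,1\}^m$.
\end{lem}

\begin{proof}
Suppose that $p\in M_{[1,j]}$ for some $j\ge 1$. Then $M_{[0,j-1]}\subset M_{[1,j]}$. These finite groups are conjugate, hence equal. So this group is normalized by $\tau$ and coincides with $M$, which is absurd. Thus $p\notin M_{\ge1}$. The coset $y_\eps M_{\ge1}$ therefore determines $\eps_0$, and we continue by induction.
\end{proof}

A coarse embedding is $D$-Lipschitz and at most $D$-to-one for some integer $D$. Let $X$ be the set of all maps $x:\Lambda\to G$ having these two properties and satisfying $x(1)=1$. It is a non-empty compact metrizable space for pointwise convergence, and $\Lambda$ acts on it on the right by
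\[ (x\cdot g)(g')=x(g)^{-1}x(gg'). \]
As $\Lambda$ is amenable, there is an ergodic invariant probability measure $\mu$ on $X$. From now on $x$ is a random point with law $\mu$. The function $H_x(g)=h(x(g))$ satisfies
\begin{equation} \label{eq-cocycle}
H_x(gg')=H_x(g)+H_{x\cdot g}(g').
\end{equation}
Therefore $g\mapsto\E H_x(g)$ is a homomorphism, and it vanishes on the torsion group $M$. Put $\lambda=\E H_x(\tau)$. Replacing $\tau$ by its inverse if necessary, we assume that $\lambda\ge0$.

Given a path in $\Lambda$, we join the images of consecutive vertices by geodesics, and call the resulting path in $G$ its image. Lemma \ref{lem-slab}(a) then yields a constant $C_0>1$ such that, for all $x\in X$ and $R\ge0$:
\begin{quote}
(V) \emph{at most $C_0^{R+1}$ elements of $\Lambda$ can be joined to $1$ by a path on which $|H_x|\le R$.}
\end{quote}

\subsection{The slope of lines}

\begin{lem} \label{lem-random-lines}
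If $\eps\in\{0,1\}^m$ is uniform and independent of $x$, then
\[ \frac1m\max_{j\le m}|H_x(\gamma_{\eps|j})-\lambda j|\longrightarrow0 \]
in probability as $m\to\infty$. Moreover $\lambda>0$.
\end{lem}

\begin{proof}
A function on $X$ that is invariant under $\tau$ and $p\tau$ is almost surely constant. By Kakutani's random ergodic theorem \cite{Kak}, the skew product
\[ (x,(\eps_0,\eps_1,\dots))\mapsto(x\cdot p^{\eps_0}\tau,(\eps_1,\eps_2,\dots)) \]
on $X\times\{0,1\}^\N$ is then ergodic. The first claim follows from Birkhoff's theorem applied to $H_x(p^{\eps_0}\tau)$, whose mean is $\lambda$.

Suppose that $\lambda=0$. For large $m$ there is then some $x$ for which half of the $2^m$ distinct elements $\gamma_\eps$ are joined to $1$ by paths on which $H_x=o(m)$. This contradicts (V).
\end{proof}

We need the same conclusion for the cosets of $\langle\tau\rangle$, although $\tau$ need not act ergodically.

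\begin{prop} \label{prop-slope}
Almost surely, $H_x(\tau^j)/j\to\lambda$ as $j\to\pm\infty$.
\end{prop}

\begin{proof}
By Birkhoff's theorem the two limits exist and coincide almost surely. They define a $\tau$-invariant function $\lambda(x)$ with mean $\lambda$. Assume that it is not almost surely constant. We shall go up along random lines and come down along steeper ones, and thereby violate (V).

There is $\theta\in(0,1)$ such that the $\tau$-invariant set $E=\{x:\theta\lambda(x)>\lambda\}$ has positive measure. The set $E\cdot M$ is $\Lambda$-invariant, hence has full measure. So there is a measurable map $e:X\to M$ with $x\cdot e(x)\in E$ almost surely.

Fix an integer $k$ such that $2^{(1-\theta)k}>C_0^{2\lambda}$, and let $m\to\infty$. Let $\eps^0,\dots,\eps^{k-1}$ be uniform in $\{0,1\}^m$, independent of one another and of $x$. Starting with $g_0=1$, define
\[ g_i'=g_i\gamma_{\eps^i},\qquad e_i=e(x\cdot g_i'),\qquad m_i=\left\lfloor\frac{\lambda m}{\lambda(x\cdot g_i'e_i)}\right\rfloor,\qquad g_{i+1}=g_i'e_i\tau^{-m_i}. \]
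Note that $0\le m_i\le\theta m$.

\emph{Step 1: the heights.} Say that a random point of $X$, depending on $m$, is \emph{contiguous} if its probability of lying in $Z_m$ tends to $0$ whenever $\mu(Z_m)\to0$. Each of the three operations above preserves contiguity:
\begin{itemize}
\item Multiplication by an independent $\gamma_\eps$ is an average of measure-preserving maps. If $\mu(Z_m)\to 0$, the conditional probability of landing in $Z_m$ tends to $0$ in $\mu$-measure, and the claim follows.
\item The map $y\mapsto y\cdot e(y)$ does not depend on $m$, and pushes $\mu$ to a measure that is absolutely continuous with respect to $\mu$.
\item The map $y\mapsto y\cdot\tau^{-\lfloor\lambda m/\lambda(y)\rfloor}$ preserves the restriction of $\mu$ to $E$, because the exponent is $\tau$-invariant.
\end{itemize}
So all the points $x\cdot g_i$, $x\cdot g_i'$ and $x\cdot g_i'e_i$ are contiguous. By Lemma \ref{lem-random-lines} and the definition of $\lambda(\cdot)$, the following hold for all $i<k$ on an event $\mathcal G_m$ whose probability tends to $1$:
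\begin{itemize}
\item $H_x(g_i\gamma_{\eps^i|j})-H_x(g_i)=\lambda j+o(m)$ for $0\le j\le m$;
\item $|e_i|=o(m)$ and $\tau^me_i\tau^{-m}\in M_{\ge b}$, where $b=\lfloor(1-\theta)m\rfloor$;
\item $H_x(g_i'e_i\tau^{-j})-H_x(g_i'e_i)=-\lambda(x\cdot g_i'e_i)\,j+o(m)$ for $0\le j\le m$.
\end{itemize}
By the choice of $m_i$, the height $H_x(g_i)$ is then $o(m)$ for every $i\le k$. Thus, for large $m$, the element $g_k$ is joined to $1$ by a path on which $|H_x|\le2\lambda m$. By (V), on $\mathcal G_m$ it belongs to a set that depends only on $x$ and $m$ and has at most $C_0^{2\lambda m+1}$ elements.

\emph{Step 2: the endpoints.} We have
\[ g_i^{-1}g_{i+1}=y_{\eps^i}\,(\tau^me_i\tau^{-m})\,\tau^{m-m_i},\qquad m-m_i\ge b. \]
On $\mathcal G_m$ it follows that $g_i^{-1}g_k\in y_{\eps^i|b}M_{\ge b}\langle\tau\rangle$. By Lemma \ref{lem-digits}, the pair $(g_i,g_k)$ then determines $\eps^i|b$. Now $g_i$ is a function of $x,\eps^0,\dots,\eps^{i-1}$. So for fixed $x$ and $g\in\Lambda$, the conditional probability that $\mathcal G_m$ holds and $g_k=g$ is at most $2^{-bk}$.

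Combining the two steps, the probability of $\mathcal G_m$ is at most $C_0^{2\lambda m+1}2^{-bk}$. This tends to $0$, a contradiction.
\end{proof}

\subsection{The ends of lines}

We discard an invariant null set, so that $H_x(g\tau^j)\to\pm\infty$ as $j\to\pm\infty$ for every $g\in\Lambda$. By \eqref{eq-step}, each lamp is then modified only finitely many times along the image of $g\langle\tau\rangle$. So the pointwise limits
\[ f_x^\pm(g)=\lim_{j\to\pm\infty}L(x(g\tau^j))\in\F_2^\Z \]
exist, and $f_x^\pm(g\tau)=f_x^\pm(g)$. The support of $f_x^+(g)$ is bounded below, and that of $f_x^-(g)$ is bounded above. For $u\in M$, put $\delta_x^\pm(u)=f_x^\pm(u)-f_x^\pm(1)$. Since $L(gg')=L(g)+z^{h(g)}L(g')$ in $G$, we have
\begin{equation} \label{eq-delta}
f_x^\pm(gu)-f_x^\pm(g)=z^{H_x(g)}\,\delta^\pm_{x\cdot g}(u).
\end{equation}

Call an element of $M$ \textbf{periodic} if it commutes with a non-trivial power of $\tau$.

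\begin{lem} \label{lem-periodic}
If $u\in M$ is periodic, then $f_x^\pm(gu)=f_x^\pm(g)$ for all $g\in\Lambda$.
\end{lem}

\begin{proof}
The elements $\tau^{-j}u\tau^j$ have bounded length, so $x(g\tau^j)$ and $x(gu\tau^j)$ stay at bounded distance. Their lamp configurations can therefore differ only at bounded distance from $H_x(g\tau^j)$, which tends to $\pm\infty$.
\end{proof}

On the other hand, typical elements do change the ends.

\begin{lem} \label{lem-branching}
There exist $y_1,y_2,y_3,y_4,q\in M$ such that each of the events
\[ \{\delta_x^+(y_i^{-1}y_j)=0\}\quad(i\ne j),\qquad \{\delta_x^-(q)=0\},\qquad\{\delta_x^-(q^{-1})=0\} \]
has probability at most $1/(10\ell)$.
\end{lem}

\begin{proof}
Let $s\to\infty$ and $m=\lfloor\sqrt{n_sn_{s+1}}\rfloor$, so that $n_s=o(m)$ and $m=o(n_{s+1})$. Call a pair $(x,\eps)\in X\times\{0,1\}^m$ \emph{good} if
\[ \max_{j\le m}|H_x(\gamma_{\eps|j})-\lambda j|\le m/4\qquad\text{and}\qquad \inf_{j\ge0}H_{x\cdot\gamma_\eps}(\tau^j)\ge-m/4. \]
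Since $x\cdot\gamma_\eps$ has law $\mu$, Lemma \ref{lem-random-lines} and Proposition \ref{prop-slope} show that a random pair is good with probability tending to $1$.

For a good pair, $L(x(\gamma_\eps))$ vanishes above $(\lambda+1/4)m+2D$, and agrees with $f_x^+(y_\eps)$ below $(\lambda-1/2)m-D$. So once $f_x^+(y_\eps)$ is given, there are $O(2^{3m/4})$ possibilities for $L(x(\gamma_\eps))$. Furthermore $|x(\gamma_\eps)|\le2Dm$, and $4Dm\le n_{s+1}$ for large $s$. By Lemma \ref{lem-slab}(b), the lamp configuration determines $x(\gamma_\eps)$ up to
\[ (4Dm+1)\,|S|^{2\kappa n_s}=2^{o(m)} \]
possibilities. As $x$ is at most $D$-to-one, for each $x$ the map $\eps\mapsto f_x^+(y_\eps)$ is at most $2^{3m/4+o(m)}$-to-one on good pairs.

Hence, for independent uniform $\eps,\eps'$, the probability that $f_x^+(y_\eps)=f_x^+(y_{\eps'})$ tends to $0$. By \eqref{eq-delta} and the invariance of $\mu$, this probability is the average over $\eps,\eps'$ of $\mu\{\delta_x^+(y_\eps^{-1}y_{\eps'})=0\}$. So for large $s$, four independent choices of $y_\eps$ have the required property with positive probability.

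The same argument, with $\tau^{-1}$ in place of $\tau$ and the order on heights reversed, provides $q$. Finally, \eqref{eq-delta} shows that the events attached to $q$ and $q^{-1}$ have the same probability.
\end{proof}

\section{Zigzags} \label{sec-zigzags}

In this section $n$ tends to infinity along an infinite subset of $\NN$, and $m=m(n)$ is an integer with
\[ \lambda m=10n+o(n). \]
For $g\in M$ and $0\le j<n$, define the random elements
\[ \Phi_j(g)=\sum_{l=0}^{n-1}f_x^+(g)(j-l)\,\alpha_l\in A,\qquad \Psi_j(g)=\sum_{l=0}^{n-1}f_x^-(g)(j+9n+l)\,\beta_l\in B. \]
Note that $\Phi_j$ involves only positions $<n$, and $\Psi_j$ only positions $\ge9n$.

\subsection{Closed zigzags}

\begin{defn}
Let $u_1,v_1,\dots,u_k,v_k$ be elements of $M$ that do not depend on $n$. The associated \textbf{zigzag} is the sequence
\[ g_0=1,\qquad g_{2i-1}=g_{2i-2}\,u_i,\qquad g_{2i}=g_{2i-1}\,\tau^mv_i\tau^{-m}\qquad(1\le i\le k). \]
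Its \textbf{turns} at $j$ are the elements
\[ \xi_{i,j}=\Phi_j(g_{2i-1})-\Phi_j(g_{2i-2})\in A,\qquad \eta_{i,j}=\Psi_j(g_{2i})-\Psi_j(g_{2i-1})\in B. \]
\end{defn}

The elements $g_i$ are not random, so $x\cdot g_i$ and its translates by fixed elements have law $\mu$. By \eqref{eq-cocycle} and Proposition \ref{prop-slope}, we obtain by induction on $i$ that $H_x(g_i)/n\to0$ in probability. A further application of Proposition \ref{prop-slope} gives
\begin{equation} \label{eq-heights}
\sup_{e\in\Z}\frac{|H_x(g_i\tau^e)-\lambda e|}{n+|e|}\longrightarrow0\quad\text{in probability}.
\end{equation}

\begin{prop} \label{prop-zigzag}
With probability tending to $1$, the following hold for all $0\le j<n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\Phi_j(g_{2i})=\Phi_j(g_{2i-1})$ and $\Psi_j(g_{2i-1})=\Psi_j(g_{2i-2})$ for all $i$.
\item If $g_{2k}$ lies in a finite normal subgroup of $\Lambda$ that does not depend on $n$, for instance if $g_{2k}=1$, then in $S$ we have
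\[ \xi_{1,j}\,\eta_{1,j}\cdots\xi_{k,j}\,\eta_{k,j}=1. \]
\end{enumerate}
\end{prop}

\begin{proof}
Let $m'=\lfloor m/2\rfloor$ and $P_i=x(g_i\tau^{m'})$. Fix words representing the $u_i$ and the $v_i$. We join $P_{2i-2}$ to $P_{2i-1}$ by the image of the path labeled $\tau^{-m'}u_i\tau^{m'}$, and call this a lower excursion. We join $P_{2i-1}$ to $P_{2i}$ by the image of the path labeled $\tau^{m-m'}v_i\tau^{m'-m}$, and call this an upper excursion. By \eqref{eq-heights}, with probability tending to $1$:
\begin{itemize}
\item lower excursions have heights in $(-n,7n)$, and upper excursions in $(3n,11n)$;
\item the image of each ray $(g_i\tau^e)_{e\ge m'}$ has heights $>3n$, and the image of each ray $(g_i\tau^e)_{e\le m'}$ has heights $<7n$.
\end{itemize}
By the second item, $L(P_i)$ agrees with $f_x^+(g_i)$ at positions $<n$, and with $f_x^-(g_i)$ at positions $\ge9n$. So $\Phi_j(g_i)$ and $\Psi_j(g_i)$ can be computed from $L(P_i)$. Upper excursions do not modify lamps at positions $<n$, and lower excursions do not modify lamps at positions $\ge9n$. This proves (a).

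For (b), we follow the coordinate $\pi_n(\cdot)(j)$ along the path, using \eqref{eq-step}. Suppose that a lamp is switched at height $e$ during a lower excursion. Then $j-e\in(-7n,2n)$. So $F_n(j-e)$ equals $\alpha_l$ if $e=j-l$ with $0\le l<n$, and is trivial otherwise. Since $A$ is an elementary abelian $2$-group, the excursion multiplies the coordinate on the right by
\[ \sum_{l=0}^{n-1}\bigl(L(P_{2i-1})-L(P_{2i-2})\bigr)(j-l)\,\alpha_l=\xi_{i,j}. \]
During an upper excursion we have $j-e\in(-11n,-2n)$. So $F_n(j-e)$ equals $\beta_l$ if $e=j+9n+l$ with $0\le l<n$, and is trivial otherwise. This excursion multiplies the coordinate by $\eta_{i,j}$. The product in (b) is therefore equal to $\pi_n(P_0)(j)^{-1}\pi_n(P_{2k})(j)$.

Under the hypothesis of (b), the element $\tau^{-m'}g_{2k}\tau^{m'}$ has bounded length. Hence $P_0$ and $P_{2k}$ are joined by a path of bounded length, whose heights $e$ are $5n+o(n)$ by \eqref{eq-heights}. At such heights $F_n(j-e)=1$. Thus $\pi_n(P_0)(j)=\pi_n(P_{2k})(j)$.
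\end{proof}

\subsection{Non-trivial turns}

The codes are used only in the next lemma.

\begin{lem} \label{lem-turns}
Let $u\in M$ be fixed, and let $g=g(n)\in M$ be non-random elements such that $H_x(g)/n\to0$ in probability.
\begin{enumerate}[label=\textup{(\alph*)}]
\item With probability at least $\mu\{\delta_x^+(u)\ne0\}-o(1)$, we have $\Phi_j(gu)\ne\Phi_j(g)$ for all but at most $3n/c$ values of $j\in[0,n)$.
\item With probability at least $\mu\{\delta_x^-(u)\ne0\}-o(1)$, we have $\Psi_j(g\tau^mu\tau^{-m})\ne\Psi_j(g)$ for all but at most $3n/c$ values of $j\in[0,n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The law of $\delta^+_{x\cdot g}(u)$ does not depend on $n$. When this series is non-zero, \eqref{eq-delta} gives
\[ f_x^+(gu)-f_x^+(g)=z^{e}\,U(z), \]
where $U\in\F_2[[z]]$ has constant term $1$ and $e/n\to0$ in probability. Then $\Phi_j(gu)-\Phi_j(g)$ is the coefficient of $z^{j-e}$ in $U\alpha$. By Lemma \ref{lem-code}, it vanishes for at most $2n/c+|e|$ values of $j\in[0,n)$.

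(b) Similarly, when $\delta^-_{x\cdot g\tau^m}(u)\neq 0$ we have
\[ f_x^-(g\tau^mu\tau^{-m})-f_x^-(g)=f_x^-(g\tau^mu)-f_x^-(g\tau^m)=z^{10n+e}\,U(z^{-1}), \]
with $U$ and $e$ as before, because $H_x(g\tau^m)/n\to10$ in probability. The difference of the two values of $\Psi_j$ is the coefficient of $z^{n+e-j}$ in $U(z)\sum_l\beta_lz^l$. It vanishes for at most $2n/c+|e|+1$ values of $j\in[0,n)$.
\end{proof}

\begin{rem} \label{rem-union}
We will apply Lemma \ref{lem-turns} at most $2\ell$ times simultaneously, with elements $u$ provided by Lemma \ref{lem-branching}. The total probability of failure is then at most $1/5+o(1)$, and at most $6\ell n/c=3n/5$ values of $j$ are excluded. So with probability at least $4/5-o(1)$, some $j\in[0,n)$ satisfies all the conclusions at once.
\end{rem}

\begin{cor} \label{cor-short}
Let $y_1,\dots,y_4,q$ be as in Lemma \ref{lem-branching}. Consider a zigzag with $1\le k\le\ell$, in which each $u_i$ has the form $y_e^{-1}y_{e'}$ with $e\ne e'$, and each $v_i$ is $q^{\pm1}$. Then no finite normal subgroup of $\Lambda$ contains $g_{2k}$ for infinitely many $n$.
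\end{cor}

\begin{proof}
Otherwise, restrict to these values of $n$. By Proposition \ref{prop-zigzag}(b) and Remark \ref{rem-union}, for large $n$ there are $x$ and $j$ such that all $2k$ turns at $j$ are non-trivial and their product is trivial. This contradicts (S1).
\end{proof}

\section{Classes of groups that do not embed} \label{sec-classes}

\subsection{Elementary amenable groups}

Let $\mathrm{hd}_{\mathbf Q}$ denote the rational homological dimension. We use the following results.
\begin{itemize}
\item If a countable amenable group $\Gamma$ coarsely embeds into a countable group $\Gamma'$, then $\mathrm{hd}_{\mathbf Q}(\Gamma)\le\mathrm{hd}_{\mathbf Q}(\Gamma')$ (Sauer \cite[Th.\ 1.2]{Sau}).
\item The rational homological dimension of an elementary amenable group equals its Hirsch length (Stammbach \cite{Sta} in the solvable case; see \cite{Hil,BK} in general).
\item A finitely generated elementary amenable group of Hirsch length at most one is either finite or virtually (locally finite)-by-$\Z$ (Hillman \cite{Hil}).
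\end{itemize}

\begin{lem} \label{lem-reduction}
Let $\Gamma$ be a finitely generated elementary amenable group that coarsely embeds into $G$ and is not virtually cyclic. Then $\Gamma$ has a subgroup $M_0\rtimes\langle\tau\rangle$, with $\langle\tau\rangle\simeq\Z$, where $M_0$ is locally finite and contains a non-periodic element. For every such element $p$, the subgroup $\Lambda=\langle p,\tau\rangle$ satisfies $(\ast)$.
\end{lem}

\begin{proof}
Since $G$ is (locally finite)-by-$\Z$, we have $\mathrm{hd}_{\mathbf Q}(G)\le1$. By the results above, $\Gamma$ has a finite index subgroup $M_0\rtimes\langle\tau\rangle$ with $M_0$ locally finite. The group $M_0$ is infinite, and is generated by the $\langle\tau\rangle$-conjugates of finitely many elements. So these elements are not all periodic. The conjugates of a non-periodic element are pairwise distinct, so they generate an infinite group. Finally, a coarse embedding of $\Gamma$ restricts to a coarse embedding of $\Lambda$.
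\end{proof}

\subsection{Solvable groups}

The identities of a solvable group may be much longer than $\ell$, so Corollary \ref{cor-short} does not apply. Instead we arrange for the turns to repeat themselves, and use (S2).

\begin{thm} \label{thm-solvable}
Every finitely generated solvable group that coarsely embeds into $G$ is virtually cyclic.
\end{thm}

\begin{proof}
Assume not, and let $M_0$ and $\tau$ be as in Lemma \ref{lem-reduction}. Consider the last term of the derived series of $M_0$ that contains a non-periodic element, and let $p$ be such an element. Then $\Lambda=\langle p,\tau\rangle=M\rtimes\langle\tau\rangle$ satisfies $(\ast)$, and all elements of $[M,M]$ are periodic. By Lemma \ref{lem-periodic},
\begin{equation} \label{eq-cosets}
\text{$\Phi_j(g)$ and $\Psi_j(g)$ depend only on the coset $g[M,M]$.}
\end{equation}

Take $y_1,y_2,y_3,q$ from Lemma \ref{lem-branching}. For $n\in\NN$ let $m=\lfloor10n/\lambda\rfloor$, and put
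\[ u=y_1^{-1}y_2,\qquad u'=y_1^{-1}y_3,\qquad Q=\tau^mq\tau^{-m}, \]
\[ \xi_j=\Phi_j(u)-\Phi_j(1),\qquad \xi_j'=\Phi_j(u')-\Phi_j(1),\qquad \eta_j=\Psi_j(Q)-\Psi_j(1). \]
The group $\Alt(5)=\langle\sigma,\sigma'\rangle$ is perfect, so every term of the derived series of the free group of rank two contains a word $W$ with $W(\sigma,\sigma')\ne1$. Since $\Lambda$ is solvable, we can fix such a word that is an identity of $\Lambda$. Then
\[ W([u,Q],[u',Q])=1\quad\text{for all }n. \]
Write the left-hand side as a concatenation of blocks $uQu^{-1}Q^{-1}$, $u'Qu'^{-1}Q^{-1}$ and their inverses. After inserting trivial letters $u_i$ or $v_i$ where necessary, this is a zigzag with $g_{2k}=1$. We work on the event where Proposition \ref{prop-zigzag} holds, and compute the contribution of each block to the product of the turns at $j$.

Every block starts and ends in $[M,M]$. For a block $uQu^{-1}Q^{-1}$ starting at $g$, Proposition \ref{prop-zigzag}(a) and \eqref{eq-cosets} give the following values:
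\[
\begin{array}{c|ccccc}
 & g & gu & guQ & guQu^{-1} & g[u,Q]\\ \hline
\Phi_j & \Phi_j(1) & \Phi_j(u) & \Phi_j(u) & \Phi_j(1) & \Phi_j(1)\\
\Psi_j & \Psi_j(1) & \Psi_j(1) & \Psi_j(Q) & \Psi_j(Q) & \Psi_j(1)
\end{array}
\]
Indeed, \eqref{eq-cosets} gives the first and last columns as well as $\Phi_j(gu)$ and $\Psi_j(guQu^{-1})$, and the other entries follow from (a). So this block contributes $\xi_j\eta_j\xi_j\eta_j=[\xi_j,\eta_j]$. For the inverse block $QuQ^{-1}u^{-1}$, the same reasoning gives the same table read from right to left, and the contribution is $[\xi_j,\eta_j]^{-1}$. The blocks involving $u'$ are treated identically. By Proposition \ref{prop-zigzag}(b), with probability tending to $1$,
\begin{equation} \label{eq-W}
W([\xi_j,\eta_j],[\xi_j',\eta_j])=1\quad\text{for all }0\le j<n.
\end{equation}

Now apply Lemma \ref{lem-turns}(a) to the three pairs $(1,u)$, $(1,u')$ and $(u,y_2^{-1}y_3)$, and Lemma \ref{lem-turns}(b) to the pair $(1,q)$. Since $4\le2\ell$, Remark \ref{rem-union} applies. For large $n$ there are thus $x$ and $j$ such that \eqref{eq-W} holds, the elements $\xi_j,\xi_j'$ are distinct and non-trivial, and $\eta_j$ is non-trivial. Applying the homomorphism given by (S2) to \eqref{eq-W}, we get $W(\sigma,\sigma')=1$, a contradiction.
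\end{proof}

Together with Corollary \ref{cor-diffusive}, this proves Theorem \ref{thm-intro-main}.

\subsection{Groups satisfying a given identity}

Finitely generated free groups embed into the free group of rank two, so every non-trivial identity implies one in two variables. The substitution below is a variant of the one used by Cornulier and Le Boudec \cite[\S 4.4]{CL}.

\begin{thm} \label{thm-identity}
Let $w$ be a non-trivial cyclically reduced word in two letters, of length at most $\ell$. Every finitely generated elementary amenable group that satisfies $w=1$ and coarsely embeds into $G$ is virtually cyclic.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{lem-reduction} gives a group $\Lambda$ satisfying both $(\ast)$ and $w=1$. Take $y_1,\dots,y_4,q$ from Lemma \ref{lem-branching}. For $n\in\NN$, put $m=\lfloor10n/\lambda\rfloor$ and $Q=\tau^mq\tau^{-m}$. Then
\[ w(y_1Qy_2^{-1},\,y_3Qy_4^{-1})=1. \]
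A cyclic permutation of the left-hand side reads $u_1Q^{\pm1}\cdots u_kQ^{\pm1}$, where $k\le\ell$ is the length of $w$ and each $u_i$ has the form $y_e^{-1}y_{e'}$. Equality $e=e'$ would mean that two cyclically consecutive letters of $w$ are mutually inverse, so it does not occur. This contradicts Corollary \ref{cor-short}.
\end{proof}

\subsection{Continuum many examples}

We keep $\ell$, $S$ and the codes fixed, and put $\nu_s=\kappa^{s^2}$. Every infinite subset of $\{\nu_s:s\ge1\}$ is sparse.

\begin{thm} \label{thm-continuum}
Let $\NN,\NN'$ be infinite subsets of $\{\nu_s:s\ge1\}$ such that $\NN\smallsetminus\NN'$ is infinite. Then $G_{\NN'}$ does not coarsely embed into $G_\NN$.
\end{thm}

\begin{proof}
Suppose that it does. Then $(\ast)$ holds for $G=G_\NN$ and $\Lambda=G_{\NN'}$, with $p=a$ and $\tau=t^{\pm1}$. Take $u=y_1^{-1}y_2$ and $q$ from Lemma \ref{lem-branching}. Choose $e$ such that both are products of elements $a_i$ with $|i|\le e$.

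Let $n=\nu_s$ tend to infinity in $\NN\smallsetminus\NN'$. As $\kappa\nu_{s-1}=o(n)$, we can choose a multiple $m$ of $\kappa\nu_{s-1}$ with $\lambda m=10n+o(n)$. Put $Q=\tau^mq\tau^{-m}$. We claim that $[u,Q]=[u,q]$ in $G_{\NN'}$ for large $n$.

Both commutators have trivial lamp configuration. Let $n'\in\NN'$, so that $n'\ne n$. If $n'<n$, then $\kappa n'$ divides $m$, hence $\pi_{n'}(Q)=\pi_{n'}(q)$. If $n'>n$, then $n'\ge\nu_{s+1}\ge m+2e$ for large $n$, hence $\pi_{n'}$ kills both commutators by Lemma \ref{lem-slab}. This proves the claim.

The element $[u,q]$ has height zero, and is killed by $L$ and by all $\pi_{n'}$ with $n'\ge2e$. The elements with these properties form a finite normal subgroup of $G_{\NN'}$. So the zigzag $uQu^{-1}Q^{-1}$ contradicts Corollary \ref{cor-short}.
\end{proof}

A countably infinite set has continuum many infinite subsets with pairwise finite intersections. Applying Theorem \ref{thm-continuum} to such a family, with $\ell$ large enough for Theorem \ref{thm-identity}, completes the proof of Theorem \ref{thm-intro-identity}.

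\end{document}
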